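# Consensus Thresholds with Competition within Species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Competition among engineered bacteria is a candidate mechanism for amplifying signals in distributed biological circuits. Its known guarantees assume that cells do not harm their own kind. We drop this assumption. For a stochastic Lotka–Volterra population of size $n$ with $k$ species, we determine the initial gap that the most frequent species needs in order to win with probability $1-1/n$, for every constant ratio $r$ between the rates of competition across and within species. For two species the gap is $\Theta(\sqrt{n\log n})$ if $r\ge5$, $\Theta(n^{3/(1+r)})$ if $2\le r<5$, $n-\Theta(n^{r-1})$ if $1<r<2$, and $n-O(1)$ if $r\le1$. We also treat the limit of vanishing competition within species. This answers a question of Függer, Nowak, and Rybicki. Our main tool is a formula for the failure probability, exact up to constant factors, which also applies to bistable two-species systems with unequal rates.

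## 1 Introduction

A single cell can carry only a few engineered parts, so synthetic biologists split larger circuits over several strains of bacteria [11, 14]. A signal in such a consortium can be encoded by the relative sizes of two or more populations. It degrades as cells divide and die, and must be restored. One way to restore it is to let the strains kill each other, so that the most frequent one takes over.

No killing mechanism is perfectly selective, however, and cells of the same strain also compete for space and nutrients. Such competition within species hits the most frequent strain hardest, and thus works against amplification. In this work we determine its cost.

We model the population as a chemical reaction network. Deterministic kinetics predict that the largest of several otherwise identical species wins from any positive gap, provided that competition across species is stronger than competition within species. Stochastic kinetics give a different answer: the required gap changes its order of magnitude several times inside this range.

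*Consensus by competition among cells.* In populations of constant size, simple protocols identify the majority from a gap of order $\sqrt{n\log n}$ [2, 5]. Stochastic competition between growing populations goes back to Reuter [12]. Ridler-Rowe [13] studied which of two species dies out when there is no competition within species, and Gómez-Corral and López García [7] treated that process numerically.

Cho et al. [4] showed that a gap of $\Omega(\sqrt{n\log n})$ suffices when two duplicating species annihilate in pairs. Andaur et al. [1] obtained the same bound when one cell survives each encounter.

The closest work is by Függer, Nowak, and Rybicki [6]. They define the *threshold* as the gap needed to win with probability $1-1/n$. Without competition within species, they place it between $\Omega(\sqrt{\log n})$ and $O(\log^2n)$ if both cells die in an encounter, and between $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$ if one survives. When the two kinds of competition are balanced, they show that the threshold is linear. They leave the range in between open. In particular, they ask whether the threshold becomes sublinear, or even polylogarithmic, when competition within species is weak. To our knowledge, no sublinear bound was known in the presence of such competition.

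*Consensus with competition within species.* Let $\alpha$ be the rate at which a cell kills a given cell of another species, let $\gamma$ be the corresponding rate within a species, and let $r=\alpha/\gamma$. We prove three results.

(i) For any fixed number of species, we determine the failure probability up to constant factors once the gap exceeds an explicit power of $n$ (Theorem 2). For two species with counts $a>b$ and $r>1$, it is $\Theta\big(ab/(a-b)^{1+r}\big)$. The theorem allows the rate constants to depend on the species.

(ii) For two species that annihilate in pairs and for small $\gamma$, possibly depending on $n$, the threshold is $\Theta(\sqrt{\gamma n\log n})$ down to $\gamma=\Theta(\log n/n)$ (Theorem 8). It is polylogarithmic if and only if $\gamma n$ is at most polylogarithmic.

(iii) We determine the threshold for all constant $r$ and any fixed number of species (Theorem 14). It is sublinear if and only if $r>2$.

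Our starting point is the argument of Cho et al. [4]. They observe that annihilation leaves the gap unchanged, which lets them compare the gap with linear birth processes. Separately, they dominate the minority by a single-species chain.

In our setting, a cell of the majority dies at rate about $\gamma(a+b)+(\alpha-\gamma)b$, and symmetrically for the minority. The second term kills both species at the same total rate and drops out of the drift of the gap. The first term is the same for every cell. On the clock $\int(a+b)\,dt$, the gap therefore decays like a linear death process with rate $\gamma$. The product $ab$ decays at rate $\alpha+\gamma$. A gap $\Delta$ is used up after time $(\log\Delta)/\gamma$, when the expected product is $ab/\Delta^{1+r}$.

Section 4 carries out this comparison along paths, with a dominating chain as in [4, 6]. Section 3 carries it out with Lyapunov functions, a standard method [10] that suits rare events. Changing the clock to linearize an urn with removals is also an old idea [9]. The deterministic equations for several annihilating species were analyzed in [3, 8].

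*Organization.* Section 2 defines the model. Section 3 computes the failure probability. Section 4 treats weak competition within species. Section 5 derives the thresholds, and Section 6 concludes.

## 2 Model

The number $k\ge2$ of species is fixed. Logarithms are natural. We write $c,C$ for positive constants that do not depend on $n$ and may change from line to line.

### 2.1 Chemical Reaction Networks

A reaction network on species $X_1,\dots,X_k$ is a continuous-time Markov chain on $\mathbb N^k$. A reaction with propensity $\rho(x)$ and net change $v$ moves the state $x$ to $x+v$ at rate $\rho(x)$. The generator is
$$LH(x)=\sum_{\text{reactions}}\rho(x)\big(H(x+v)-H(x)\big).$$

We use two standard tools. The first is optional stopping. Suppose that the chain starts at $x\in R$ and almost surely leaves $R$, and let $x^*$ be its first state outside $R$. If $H\ge0$ and $LH\le0$ on $R$, then $\mathbb E H(x^*)\le H(x)$. If $LH\ge0$ on $R$, and $H$ is bounded on $R$ and on the possible exit states, then $\mathbb EH(x^*)\ge H(x)$.

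The second is Freedman's inequality in continuous time [15, Lemma 2.1]. If a martingale $M$ starts at $0$, has jumps of size at most $J$, and has predictable quadratic variation at most $V$, then
$$\mathbb P\Big(\sup_t|M(t)|\ge h\Big)\le2\exp\Big(-\frac{h^2}{2(V+Jh)}\Big).\tag{1}$$

### 2.2 Competition Systems

A *competition system* has the following reactions.

| Reaction | Propensity |
|---|---|
| $X_i\to2X_i$ | $\beta_ix_i$ |
| $X_i\to\emptyset$ | $\delta_ix_i$ |
| $X_i+X_j\to\emptyset$, for $i<j$ | $\kappa_{ij}x_ix_j$ |
| $X_i+X_j\to X_j$, for $i\ne j$ | $(\alpha_j-\kappa_{ij})x_ix_j$ |
| $2X_i\to\emptyset$ | $\mu_ix_i(x_i-1)/2$ |
| $2X_i\to X_i$ | $(\gamma_i-\mu_i)x_i(x_i-1)$ |

Here $\beta_i,\delta_i\ge0$ and $\alpha_i,\gamma_i>0$. Further, $0\le\kappa_{ij}=\kappa_{ji}\le\min\{\alpha_i,\alpha_j\}$ and $0\le\mu_i\le\gamma_i$. The competition rates are normalized per victim, so that
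$$Lx_i=x_i\Big(\beta_i-\delta_i-\sum_{j\ne i}\alpha_jx_j-\gamma_i(x_i-1)\Big).\tag{2}$$
Birth rates are linear, so the chain does not explode. We write $N=\sum_ix_i$, and $n$ for the initial value of $N$.

The system is *neutral* if $\alpha_i=\alpha$, $\gamma_i=\gamma$, $\kappa_{ij}=\kappa$, and $\mu_i=\mu$ for all $i,j$. Birth and death rates may still differ between species. Up to normalization, the self-destructive competition of [6] is the case $\kappa=\alpha$, $\mu=\gamma$. The non-self-destructive one is the case $\kappa=\mu=0$.

Species 1 *wins* if at some time it is the only species present. The other species are its *rivals*. The *failure probability* $\varepsilon(x)$ is the probability that species 1 does not win from state $x$. The *gap* of $x$ is $\min_{j\ge2}(x_1-x_j)$. For a neutral system, the *threshold* $\Psi_k(n)$ is the least $\Delta$ such that $\varepsilon(x)\le1/n$ for all states of total size $n$ with gap at least $\Delta$.

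**Lemma 1.** *We have $\varepsilon(x)>0$ whenever a rival is present in $x$. Almost surely, at most one species is eventually present.*

*Proof.* Since $\gamma_1>0$, reactions within species 1 can reduce $x_1$ to at most $1$ without affecting any rival. A remaining cell can then be killed by a rival. This proves the first claim.

By the same argument, a state with at most one species is reachable from every state. By (2), $LN\le CN-cN^2\le-1$ outside a finite set. The chain thus returns to this set almost surely from everywhere. At each return it has a probability bounded below of reaching a state with at most one species. ∎

## 3 Failure Probability

In this section all rate constants are fixed, and $\gamma_i<\alpha_i$ for all $i$. For $k=2$ this is the bistable regime, in which each species harms the other more than itself. We define
$$y_i=(\alpha_i-\gamma_i)x_i,\qquad D_j=y_1-y_j,\qquad p_i=\frac{\alpha_i}{\alpha_i-\gamma_i},\qquad P=\sum_{i=1}^kp_i,$$
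and we set $r=\alpha_1/\gamma_1$ and $\theta=(P-2)/(P-1)$. Since every $p_i>1$, we have $0<\theta<1$. When all $D_j$ are positive, let
$$f(x)=y_1^{-r}\,\prod_{l=2}^k\Big(\frac{y_1}{D_l}\Big)^{(r-1)p_l}\;\sum_{j=2}^k\frac{y_1y_j}{D_j}.$$

**Theorem 2.** *Let $\max\{\theta,1/2\}<\vartheta<1$. There are constants $c,C>0$ such that, for all large $n$, every state $x$ of total size $n$ with $D_j\ge n^\vartheta$ for all $j\ge2$ satisfies*
$$c\,f(x)\le\varepsilon(x)\le C\,f(x).$$

In a neutral system, $(r-1)p_l=r$ and $P=kr/(r-1)$. Applying the theorem with a slightly smaller $\vartheta$, to absorb the factor $\alpha-\gamma$, gives the following.

**Corollary 3.** *Consider a neutral system with $r>1$. Let $\theta=\frac{2+(k-2)r}{1+(k-1)r}$ and $\max\{\theta,1/2\}<\vartheta<1$. Uniformly over states of total size $n$ with gap at least $n^\vartheta$,*
$$\varepsilon(x)=\Theta\Bigg(\bigg(\frac{x_1^{k-2}}{\prod_{l\ge2}(x_1-x_l)}\bigg)^{r}\,\sum_{j\ge2}\frac{x_1x_j}{x_1-x_j}\Bigg).$$

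Thus even a single rival cell causes failure with probability of order $n^{-r}$. This contrasts with the exponentially small error that holds without competition within species [4].

### 3.1 Markov-Chain Model

Let $u=y_1$ and $S=\sum_i\alpha_ix_i=\sum_ip_iy_i$. Equation (2) gives
$$Ly_i=y_i\big(y_i-S+O(1)\big),\qquad LD_j=D_j(u+y_j-S)+O(N).\tag{3}$$
The quadratic part of the drift of $D_j$ is a multiple of $D_j$. This is the form that the invariance of the gap under annihilation takes here.

Motivated by (3), we assign *growth rates*
$$g(y_i)=y_i-S,\qquad g(D_j)=u+y_j-S.$$
We extend $g$ to products of powers of these quantities in the same way as a logarithmic derivative. In particular,
$$g(uy_j/D_j)=-S,\qquad g(u/D_l)=-y_l.$$
Since $(r-1)p_1=r$, we also have
$$g\Big(u^{-r}\prod_{l\ge2}(u/D_l)^{(r-1)p_l}\Big)=r(S-u)-(r-1)(S-p_1u)=S.$$
Hence **each of the $k-1$ summands of $f$ has growth rate zero**.

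Fix $\vartheta'$ with $\max\{\theta,1/2\}<\vartheta'<\vartheta$, and set $\xi=2\vartheta'-1>0$. For a large constant $u_0$, let
$$R=\{x:\ u\ge u_0,\ \ D_j\ge u^{\vartheta'}\text{ for all }j\ge2,\ \text{ and a rival is present}\}.$$
Let $\bar R$ consist of $R$ and the states reachable from $R$ in one step. On $\bar R$ we have $u^{\vartheta'}/2\le D_j\le u$ and $N=\Theta(u)$. The constants in Lemmas 4 and 5 do not depend on $u_0$, once $u_0$ is large.

**Lemma 4.** *Let $H$ be a product of fixed real powers of $u,D_2,\dots,D_k$, or such a product multiplied by one $y_j$ with $j\ge2$. Then $LH=H\cdot\big(g(H)+O(u^{1-\xi})\big)$ on $R$.*

*Proof.* Let $d=\min_jD_j$. The total propensity is $O(u^2)$, and every reaction changes $u$ and each $D_j$ by $O(1)$. If $H$ has no factor $y_j$, a second-order Taylor expansion and (3) give
$$LH/H=g(H)+O(1+u/d+u^2/d^2).$$
The error is $O(u^{1-\xi})$, since $u^{\vartheta'}\le d\le u$.

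For the product $y_jH$ we have
$$L(y_jH)=y_j\,LH+H\,Ly_j+\sum_{\text{reactions}}\rho\cdot(\text{change of }y_j)\cdot(\text{change of }H).$$
The reactions that change $y_j$ have total propensity $O(y_ju)$, and each changes $H$ by $O(H/d)$. The last sum is thus $O(y_jH\,u/d)$, which is within the claimed error. ∎

**Lemma 5.** *There is $\xi'>0$ such that $f\le Cu^{-\xi'}$ on $\bar R$. If a rival is present, then also $f\ge cu^{-r}$.*

*Proof.* Let $d=\min_jD_j$ and $s=(r-1)(P-p_1)=(r-1)P-r$. Then $1+s=(r-1)(P-1)$ and $2+s-r=(r-1)(P-2)$. Therefore
$$f\le C\,\frac{u^{2+s-r}}{d^{1+s}}=C\Big(\frac{u^\theta}{d}\Big)^{(r-1)(P-1)}.$$
The upper bound follows from $d\ge u^{\vartheta'}/2$ and $\vartheta'>\theta$. The lower bound follows from $u/D_l\ge1$. ∎

### 3.2 Probability of Reaching Plurality Consensus

*Comparison functions.* We perturb $f$ in both directions to absorb the error in Lemma 4. Let
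$$F_1=f\cdot(1-u^{-\xi/2}),\qquad F_2=f\cdot(1+u^{-\xi/2}).$$

**Lemma 6.** *If $u_0$ is large, then $LF_1\le-f$ and $LF_2\ge0$ on $R$.*

*Proof.* The summands of $f$ have growth rate zero, so Lemma 4 gives $Lf=f\cdot O(u^{1-\xi})$. The summands of $fu^{-\xi/2}$ have growth rate
$$\tfrac\xi2(S-u)\ge\tfrac\xi2(p_1-1)u.$$
Hence $L(fu^{-\xi/2})\ge cfu^{1-\xi/2}$ for large $u_0$. This dominates both $|Lf|$ and $f$. ∎

A further function detects that a rival comes close to a tie. Fix $q$ with $q(1-\vartheta')\ge r+2$ and $q(\vartheta-\vartheta')\ge r+1$, and let
$$Z=\sum_{j\ge2}\big(u^{\vartheta'}/D_j\big)^q.$$

**Lemma 7.** *If $u_0$ is large, then $LZ\le f$ on $R$.*

*Proof.* Let $\chi=1-(1-\vartheta')(P-1)$. It is positive because $1-\vartheta'<1-\theta=1/(P-1)$. Using $S\le Pu$, we get
$$g\big(u^{\vartheta'}/D_j\big)=(1-\vartheta')(S-u)-y_j\le-\chi u+D_j.$$
If $D_j\le\chi u/2$, then by Lemma 4 the $j$th term of $Z$ has negative drift.

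Otherwise the term is $O(u^{-q(1-\vartheta')})=O(u^{-r-2})$ and its growth rate is $O(u)$. Its drift is then $O(u^{-r-1})$, which is at most $f/k$ by Lemma 5. ∎

*Analysis of the exit from $R$.* We now combine these lemmas.

*Proof of Theorem 2.* If no rival is present, then $\varepsilon(x)=f(x)=0$. Otherwise $x\in R$ for large $n$. Moreover,
$$Z(x)\le Cn^{-q(\vartheta-\vartheta')}\le Cn^{-r-1}\le f(x)$$
by Lemma 5.

By Lemma 1 the chain leaves $R$ almost surely. Its exit state $x^*$ satisfies exactly one of the following.

- $E_1$: No rival is present. Then species 1 has won, and $f(x^*)=0$.
- $E_2$: A rival is present and $u<u_0$. Then $F_1(x^*)\ge cu_0^{-r}$.
- $E_3$: A rival is present, $u\ge u_0$, and some $D_j<u^{\vartheta'}$. Then $Z(x^*)\ge1$.

By Lemmas 6 and 7, the nonnegative function $F_1+Z$ has nonpositive drift on $R$. Its initial value is at most $2f(x)$. Optional stopping gives
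$$\mathbb P(E_2)\le Cu_0^rf(x),\qquad\mathbb P(E_3)\le2f(x).$$
Since $\varepsilon(x)\le\mathbb P(E_2)+\mathbb P(E_3)$, the upper bound follows.

For the lower bound we use $F_2$, which is bounded on $\bar R$ by Lemma 5. By Lemmas 5 and 6,
$$f(x)\le\mathbb EF_2(x^*)\le C\,\mathbb P(E_2)+Cu_0^{-\xi'}\,\mathbb P(E_3)\le C\,\mathbb P(E_2)+2Cu_0^{-\xi'}f(x),$$
where $C$ does not depend on $u_0$. We fix $u_0$ so large that the last term is at most $f(x)/2$. Then $\mathbb P(E_2)\ge cf(x)$.

On $E_2$, the exit state lies in a fixed finite set and contains a rival. By Lemma 1 its failure probability is bounded below by a positive constant. The strong Markov property gives $\varepsilon(x)\ge cf(x)$. ∎

## 4 Weak Competition within Species

When $\gamma$ is small, the threshold lies below the range of Theorem 2, and Gaussian fluctuations determine it. In this section the system is neutral, $k=2$, and $\gamma\le\alpha/5$. The constants $\alpha,\beta_i,\delta_i$ are fixed. We set
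$$\nu=\alpha-\kappa+\gamma\le2\alpha.$$
This is the combined rate constant of the competition reactions that change the gap.

**Theorem 8.** *Assume either that $\gamma\le\alpha/64$, where $\gamma,\kappa,\mu$ may depend on $n$, or that all rate constants are fixed and $\gamma\le\alpha/5$. Then*
$$\Psi_2(n)=O\big(\sqrt{\nu n\log n}+\log n\big).$$
*There is a constant $C_0$ such that $\Psi_2(n)=\Omega(\sqrt{\nu n\log n})$ whenever $\nu n\ge C_0\log n$.*

For self-destructive competition we have $\nu=\gamma$, which gives result (ii) of the introduction. Throughout this section, $n$ is large.

### 4.1 Markov-Chain Model

Write $a=x_1$, $b=x_2$, $D=a-b$, and $\Delta=D(0)$. We divide all propensities by $N$. This changes the clock but not the jump chain, so it does not change $\varepsilon$. Let $L'=L/N$ be the new generator. From (2) and $L(ab)=b\,La+a\,Lb+\kappa ab$, we obtain
$$L'D=-\gamma D+O(1),\qquad L'(ab)=-\big(\alpha+\gamma+O(1/N)\big)\,ab.\tag{4}$$
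Annihilation of two cells of different species is a stuttering step for $D$. The reactions that do change $D$ have total rate $O(1+\nu N)$ on the new clock, and each changes it by at most $2$.

We follow the chain up to time
$$T=\min\Big\{\frac8\alpha,\frac1{8\gamma}\Big\}\log n,\qquad\text{and set}\qquad G=e^{\gamma T}\le n^{1/8}.$$
Note that $\frac58\log n\le\alpha T\le8\log n$.

### 4.2 Sufficient Gap

*Continuous-time coupling.* Let $Y$ be the single-species chain with $Y(0)=b(0)$, birth rate $\alpha Y/100$, and death rate $\alpha Y/2$.

**Lemma 9.** *The chains can be coupled so that $b\le Y$ up to and including the first time at which $D<T$.*

*Proof.* While $D\ge T$, we have $N\ge T$ and $a\ge N/2$. Hence $b$ increases by one at rate $\beta_2b/N\le\alpha b/100$. Competition across species decreases it by one at rate $\alpha ab/N\ge\alpha b/2$. No other reaction increases it.

While $b<Y$, let the chains move independently. A single jump cannot then reverse their order. While $b=Y$, let every birth of species 2 be accompanied by a birth in $Y$, and every death in $Y$ by a killing of a cell of species 2 by species 1. The remaining rates of each chain are used for steps in which the other chain stutters. ∎

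**Lemma 10.** *There is a constant $C_1$ such that, with probability $1-O(n^{-2})$,*
$$\int_0^TY(t)e^{2\gamma t}\,dt\le C_1n,\qquad Y(T)\le n^{0.7},\qquad\text{and }\ Y(T)=0\ \text{ if }\gamma\le\alpha/64.$$

*Proof.* The chain $Y$ is a sum of at most $n$ independent copies $Y_i$, each started from one cell, with $\mathbb EY_i(t)=e^{-0.49\alpha t}$. The number of jumps of $Y_i$ is the hitting time of a negatively biased random walk, so it has an exponential tail. So does $\int_0^\infty Y_i\,dt$, which is a sum of that many exponential variables of rate $0.51\alpha$. With probability $1-O(n^{-2})$, all these integrals and all the values $Y_i(T)$ are therefore at most $\log^2n$.

The variables $\int_0^TY_ie^{2\gamma t}dt$ have mean at most $1/(0.09\alpha)$, since $2\gamma\le0.4\alpha$. By the above we may truncate them at $G^2\log^2n\le n^{1/4}\log^2n$. Hoeffding's inequality gives the first claim.

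Next, $\mathbb EY(T)\le n^{1-0.49\cdot5/8}\le n^{0.695}$. Truncating at $\log^2n$ and applying Hoeffding's inequality with deviation $n^{0.6}$ gives the second claim.

If $\gamma\le\alpha/64$, then $\alpha T=8\log n$ and $\mathbb EY(T)\le n^{-2}$. This gives the third claim. ∎

*Analysis of the gap.* The next lemma shows that the gap follows its linear drift.

**Lemma 11.** *There is a constant $K\ge1$ such that the following holds. Let $1\le z\le2\log n$ and $\Delta\ge K(\sqrt{\nu nz}+\log n)$. With probability at least $1-2e^{-z}-O(n^{-2})$, the bounds of Lemma 10 hold, and*
$$D(t)\ge\tfrac12\Delta e^{-\gamma t}\ge T\qquad\text{and}\qquad b(t)\le Y(t)$$
*for all $t$ up to and including the earlier of $T$ and the extinction time of species 2.*

*Proof.* We first show that
$$\Delta\ge cK\,G\log n.\tag{5}$$
If $\gamma\le1/\log n$, this holds because $G\le e^{8/\alpha}$. Otherwise $\nu\ge1/\log n$, and so $\Delta\ge K\sqrt{n/\log n}\ge Kn^{1/8}\log n$. For large $K$, (5) gives $\Delta/(2G)\ge T$.

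Let $\sigma$ be the first time at which one of the following occurs:
$$t=T,\qquad b=0,\qquad|De^{\gamma t}-\Delta|>\Delta/2,\qquad\int_0^tb\,e^{2\gamma s}ds=2C_1n.$$
Before $\sigma$ we have $D\ge T$, so $b\le Y$ on $[0,\sigma]$ by Lemma 9. By (4), for $t\le\sigma$,
$$D(t)e^{\gamma t}=\Delta+M(t)+O(GT),$$
where $M$ is a martingale stopped at $\sigma$ with jumps at most $2G$. By (5), the last term is at most $\Delta/4$ in absolute value for large $K$. Since $N=D+2b$, the predictable quadratic variation of $M$ is at most
$$C\int_0^\sigma e^{2\gamma t}(1+\nu D+\nu b)\,dt\le C\big(G^2T+\nu\Delta GT+\nu n\big)=:V.$$

We compare each term with $\Delta^2/z$.

- By (5), $G^2Tz=O(\Delta^2/K^2)$ and $G\Delta z=O(\Delta^2/K)$.
- By assumption, $\nu nz\le\Delta^2/K^2$.
- Finally, $\nu GTz=O(\nu n^{1/8}\log^2n)=o(\sqrt{\nu n})=o(\Delta)$.

Thus $V+G\Delta/2\le\Delta^2/(32z)$ for large $K$. Inequality (1) now gives $\sup|M|<\Delta/4$ with probability at least $1-2e^{-z}$.

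On this event, the third stopping condition does not occur. On the event of Lemma 10, the fourth does not occur either. Hence $\sigma$ is the earlier of $T$ and the extinction time of species 2, and the claim follows. ∎

**Lemma 12.** *Under the assumptions of Lemma 11, with $K$ large, the following hold. If $\gamma\le\alpha/64$, then $\varepsilon\le2e^{-z}+O(n^{-2})$. If the rate constants are fixed and $\alpha/64<\gamma\le\alpha/5$, then $\varepsilon\le2e^{-z}+O(n^{-2})+O(n^2/\Delta^6)$.*

*Proof.* Let $\mathcal G$ be the event of Lemma 11, which is determined by time $T$. If species 2 dies out by time $T$ on $\mathcal G$, then $D>0$ at that moment and species 1 wins. For $\gamma\le\alpha/64$ this always happens, since $Y(T)=0$.

In the second case, $G=n^{1/8}$, and $\Delta\ge2\sqrt n$ for large $K$. Let $\mathcal G'$ be the part of $\mathcal G$ on which species 2 is alive at time $T$. On $\mathcal G'$ we have $D(T)\ge n^{3/8}$ and $b(T)\le n^{0.7}$. Since $0.7\cdot0.53<3/8$, it follows that $D(T)\ge N(T)^{0.53}$.

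As $\theta=2/(1+r)\le1/3$, Corollary 3 applies to the state at time $T$. The failure probability from that state is at most
$$C\,\frac{a(T)b(T)}{D(T)^{1+r}}\le C\,\frac{a(T)b(T)\,e^{(\alpha+\gamma)T}}{\Delta^{1+r}}.$$
By (4), the process $ab\,e^{(\alpha+\gamma)t-Ct/T}$ is a supermartingale as long as $N\ge T$. Hence
$$\mathbb E\big[a(T)b(T)\,e^{(\alpha+\gamma)T};\,\mathcal G'\big]\le Cn^2.$$
The probability of $\mathcal G'$ followed by failure is therefore $O(n^2/\Delta^{1+r})=O(n^2/\Delta^6)$. ∎

### 4.3 Necessary Gap

For the lower bound, we show that the gap reverses early with probability well above $1/n$. We take $K$ large enough for Lemma 12 to hold with the two species in either role.

**Lemma 13.** *Under the assumptions of Theorem 8, there are constants $c_0,C_0>0$ such that the following holds. If $\nu n\ge C_0\log n$ and $0\le\Delta\le c_0\sqrt{\nu n\log n}$, then $\varepsilon\ge n^{-1/2}/4$.*

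*Proof.* Let $\Delta_+=K(2\sqrt{\nu n}+\log2n)$ and $\Lambda=\Delta+\Delta_++2$. Once $c_0$ is fixed, choosing $C_0$ large ensures
$$\sqrt{\nu n}\le\Lambda\le2c_0\sqrt{\nu n\log n}.$$

Consider the first $m=\lfloor n/20\rfloor$ steps of the jump chain. During these steps, $a$ and $b$ stay in $[n/3,2n/3]$, and the total propensity on the original clock is $\Theta(n^2)$. Let $\eta$ be the next increment of $D$, and condition on the past. Then $|\eta|\le2$ and $\mathbb E\eta^2\ge c_1\nu$ for a constant $c_1>0$. By (4), while $D>-\Delta_+$,
$$\mathbb E\eta=\frac{-\gamma ND+O(n)}{\Theta(n^2)}\le\frac{C\Lambda}{n}.$$

Let $\lambda=K'\Lambda/(\nu n)$, where $K'\ge1$ is a large constant that does not depend on $c_0$ or $C_0$. Increasing $C_0$ ensures $\lambda\le1$. Since $e^{-w}\ge1-w+w^2/4$ for $|w|\le2$,
$$\mathbb Ee^{-\lambda\eta}\ge1+\nu\lambda^2\Big(\frac{c_1}4-\frac C{K'}\Big)\ge e^{c_2\nu\lambda^2}$$
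for a constant $c_2>0$ that does not depend on $K'$, once $K'$ is large. Writing $D_{(j)}$ for the gap after $j$ steps, the sequence $\exp(-\lambda D_{(j)}-c_2\nu\lambda^2j)$ is thus a submartingale until step $m$ or until $D\le-\Delta_+$.

Let $p$ be the probability that $D\le-\Delta_+$ occurs within $m$ steps. Optional stopping gives
$$e^{-\lambda\Delta}\le p\,e^{\lambda(\Delta_++2)}+e^{\lambda\Delta_+-c_2\nu\lambda^2m}.$$
We have $\nu\lambda^2m\ge K'\lambda\Lambda/21$ and $\lambda\Lambda=K'\Lambda^2/(\nu n)\ge1$. For large $K'$ it follows that $c_2\nu\lambda^2m\ge\lambda\Lambda+1$, so the last term is at most $e^{-\lambda\Delta}/2$. Therefore
$$p\ge\tfrac12e^{-\lambda\Lambda}\ge\tfrac12n^{-4K'c_0^2}=\tfrac12n^{-1/2},$$
where we have chosen $c_0^2=1/(8K')$.

When $D\le-\Delta_+$ first occurs, the total population lies in $[n/2,2n]$. By Lemma 12 with $z=2$ and the species exchanged, species 2 then wins with probability at least $1-2e^{-2}-o(1)\ge1/2$. ∎

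*Proof of Theorem 8.* Apply Lemma 12 with $z=\log n+2$. We have $2e^{-z}<1/(3n)$. In the second case of the lemma, $\nu\ge\alpha/64$, and so $n^2/\Delta^6=O(1/(n\log^3n))$. Hence $\varepsilon\le1/n$ for every $\Delta\ge K(\sqrt{\nu nz}+\log n)$, which proves the upper bound. The lower bound is Lemma 13. ∎

## 5 Consensus Thresholds

We now determine the threshold for all fixed rate constants.

**Theorem 14.** *Consider a neutral system with fixed rate constants. Let $r=\alpha/\gamma$ and*
$$\zeta=\frac{3+(k-2)r}{1+(k-1)r}.$$
*Then the threshold is as follows.*

| Case | Range | Threshold |
|---|---|---|
| (a) | $k=2$ and $r\ge5$ | $\Psi_k(n)=\Theta(\sqrt{n\log n})$ |
| (b) | $k=2$ and $2<r<5$, or $k\ge3$ and $r>2$ | $\Psi_k(n)=\Theta(n^\zeta)$ |
| (c) | $r=2$ | $\Psi_k(n)=\Theta(n)$ and $n-\Psi_k(n)=\Theta(n)$ |
| (d) | $1<r<2$ | $\Psi_k(n)=n-\Theta(n^{r-1})$ |
| (e) | $r\le1$ | $\Psi_k(n)=n-O(1)$ |

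The order of the threshold does not depend on the birth and death rates, nor on whether competition is self-destructive. Case (e) lies outside the range of Theorem 2 and needs one more lemma. For $r=1$ with equal birth rates and equal death rates, case (e) goes back to [6].

**Lemma 15.** *Start a neutral system from $(n-b,b,0,\dots,0)$. If $r=1$, then $\varepsilon\ge cb/n$. If $r<1$ and $b=1$, then $\varepsilon\ge cn^{-r}$.*

*Proof.* Write $a=x_1$ and $b=x_2$ for the current counts.

Let $r=1$. Then $Lb=b(-\gamma N+O(1))$ and $LN=N(-\gamma N+O(1))$. Expanding as in Lemma 4 gives
$$L(bN^{-s})=bN^{-s}\big((s-1)\gamma N+O(1)\big)$$
for fixed $s$ and large $N$. So the bounded function $b(N^{-1}+N^{-3/2})$ has nonnegative drift on $\{a,b\ge1,\ N\ge N_0\}$, for a large constant $N_0$. By optional stopping, the chain leaves this set with species 2 present with probability at least a constant times the initial value of $b/N$. At that point either $a=0$ or $N<N_0$, and Lemma 1 applies.

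Let $r<1$ and $b=1$. The reactions that change $b$ have total propensity $\alpha a+O(1)$. The other reactions have total propensity $O(a^2)$ and give $a$ the drift $-\gamma a^2+O(a)$. For $H_s=\mathbf 1_{\{b=1\}}a^{-s}$, this yields
$$LH_s=a^{-s}\big((s\gamma-\alpha)a+O(1)\big).$$
Hence $H_r+H_{r+1/2}$ has nonnegative drift on $\{b=1,\ a\ge a_0\}$, for a large constant $a_0$. By optional stopping, the chain reaches $a<a_0$ with $b=1$ with probability at least $cn^{-r}$. Lemma 1 applies again. ∎

*Proof of Theorem 14.* Case (a) follows from Theorem 8, since $\nu$ is a positive constant. Case (e) follows from Lemma 15, with $b=1$ if $r<1$ and with a large constant $b$ if $r=1$.

Now let $r>1$, and fix $\vartheta$ as in Corollary 3. Every state with gap at least $\Delta\ge n^\vartheta$ satisfies
$$\varepsilon\le C\,\frac{n^{2+(k-2)r}}{\Delta^{1+(k-1)r}}=\frac Cn\Big(\frac{n^\zeta}\Delta\Big)^{1+(k-1)r}.\tag{6}$$
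If $\Delta\le n/2$, consider a state whose rivals have equal counts and whose gap lies in $[\Delta,\Delta+k]$. Its rivals have counts $\Theta(n)$, so Corollary 3 gives the reverse of (6) with another constant.

In case (b) we have $\max\{\theta,1/2\}<\zeta<1$. Indeed, $\zeta>\theta$ always holds, $\zeta<1$ is equivalent to $r>2$, and $\zeta>1/2$ is equivalent to $5+(k-3)r>0$. We may thus take $\vartheta<\zeta$, and (6) together with its reverse proves (b). For $r=2$ we have $\zeta=1$, and the reverse of (6) gives $\Psi_k(n)=\Omega(n)$.

Finally, consider a state with gap $\Delta\ge n/2$. Corollary 3 gives $\varepsilon=\Theta\big((n-x_1)\,n^{-r}\big)$. Moreover, $n-x_1\le n-\Delta\le2(n-x_1)$. Hence $\varepsilon=\Theta\big((n-\Delta)\,n^{-r}\big)$. Comparing this with $1/n$ proves (d) and the remaining part of (c). ∎

The boundaries $r=2$ and $r=5$ depend on the target error $1/n$. For a target error $n^{-s}$ with $s>0$, the same proof gives the threshold $\Theta(n^{\zeta_s})$ with $\zeta_s=\frac{2+s+(k-2)r}{1+(k-1)r}$, whenever $1/2<\zeta_s<1$.

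## 6 Conclusions

We determined the consensus threshold of neutral competition systems for every constant strength of competition within species and every fixed number of species. A sublinear gap suffices exactly when competition across species is more than twice as strong as competition within species. For two species, a factor of five already gives the gap $\Theta(\sqrt{n\log n})$ familiar from population protocols. With three or more species, the exponent stays above $(k-2)/(k-1)$ for every constant ratio.

The polylogarithmic gap of self-destructive competition turns out to be fragile. It survives only if the rate of competition within species is at most $\operatorname{polylog}(n)/n$.

These results rest on a comparison of the gap with linear dynamics, which yields the failure probability up to constant factors. We have not determined the leading constants, nor the threshold for three or more species when $\gamma$ tends to zero with $n$.
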